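# The Gaussian Multiple Access and Two-Way Wire-Tap Channels: A Short Proof of the Achievable Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The achievability theorem of Tekin and Yener for the $K$-user General Gaussian Multiple Access Wire-Tap Channel (GGMAC-WT) is revisited. As printed, the theorem is false when open messages are present: its region is shown to contain a rate vector that no code achieves. The corrected theorem, which keeps every secret-rate vector of the original, is given a short self-contained proof under strong secrecy. The dummy rates are chosen greedily, and a single application of Jensen's inequality yields both reliability and secrecy. The theorem for the Gaussian Two-Way Wire-Tap Channel (GTW-WT) follows with its region unchanged.

## I. Introduction

The wire-tap channel was introduced by Wyner [2], and its Gaussian version was solved in [3]. In [1], Tekin and Yener let $K$ users share a Gaussian channel, each sending a secret message and an open message. Their main result, [1, Theorem 1], is an achievable region for the GGMAC-WT.

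In [4], Xu, Caire and Pan showed that the dummy rates required by the proof in [1] need not exist, and added inequalities that couple the secret and open rates. The amended region was developed in [5], and proved for every $K$ in [6] and, under strong secrecy, in [7]. Reference [7], which treats finite alphabets, is the closest earlier work. It finds the dummy rates by Fourier–Motzkin elimination combined with induction on $K$, and obtains secrecy from a separate $K$-user resolvability theorem. The case without open messages was treated in [8]–[11], where [9] and [11] organize the elimination by submodularity.

In this paper, we give a shorter proof. We cannot prove [1, Theorem 1] as printed, since Section IV refutes it for all codes, and not only for the scheme examined in [4]. We prove the corrected theorem for all $K$, all gains and all powers, under strong secrecy. It contains every secret-rate vector claimed in [1], the whole TDMA region, and the region of [4] evaluated with Gaussian inputs.

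The proof has two ingredients. The first is that the dummy rates need not be solved for: it is enough to raise them, one user at a time, as far as the region allows. The second is one bound on the equivocation of a random code, applied once to the receiver and once to the eavesdropper. No elimination, linear programming duality, typical sets or multi-user coding theorem is used.

Both ingredients have precedents. The existence statement in Lemma 1 is a form of Frank's sandwich theorem [12] and corresponds to [7, Lemma 1]. Our proof of it uses the uncrossing of tight sets familiar from [13]. Lemma 2 sharpens the entropy bounds of [14] and [9], using the Jensen argument of [15]–[17]. The leakage identity is Wyner's, and revealing users without secret messages to the eavesdropper appears in [6], [7]. Our contribution is the greedy choice, the reduction of the whole theorem to these two short lemmas, and the converse.

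Section II fixes the model, Section III proves the achievability theorems, Section IV shows that the correction is necessary, and Section V concludes.

## II. System Model and Problem Statement

User $k\in\mathcal K=\{1,\dots,K\}$ has a secret message $W_k^s$ and an open message $W_k^o$, uniform on $M_k^s$ and $M_k^o$ values. All messages are independent. Each encoder may use private randomness, and each codeword must satisfy $\|\mathbf X_k\|^2\le n\bar P_k$. We write $W^s$ for the tuple of secret messages. Logarithms are natural, and all noises are white Gaussian with unit variance.

### A. The General Gaussian Multiple-Access Wire-Tap Channel

In the standard form of [1], the receiver and the eavesdropper observe

$$\mathbf Y=\sum_k\mathbf X_k+\mathbf N_M,\qquad \mathbf Z=\sum_k\sqrt{h_k}\,\mathbf X_k+\mathbf N_W. \tag{1}$$

The receiver must decode all messages.

### B. The Gaussian Two-Way Wire-Tap Channel

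Here $K=2$, the eavesdropper observes the same $\mathbf Z$, and each user must decode the other's messages. After subtracting its own signal, user 2 observes $\mathbf X_1+\mathbf N_2$ and user 1 observes $\mathbf X_2+\mathbf N_1$.

### C. Preliminary Definitions

**Definition 1 (Achievable rates).** A nonnegative vector $\mathbf R=(R_k^s,R_k^o)_k$ is *achievable* if, for every $\epsilon>0$, some code has all rates within $\epsilon$ of those of $\mathbf R$ or larger, error probability at most $\epsilon$, and $I(W^s;\mathbf Z)\le\epsilon H(W^s)$. It is *strongly achievable* if, for every $\epsilon>0$ and all large $n$, the same holds with $I(W^s;\mathbf Z)\le\epsilon$ as the last condition.

The first notion is that of [1]. The second implies it, because $H(W^s)$ is either $0$ or at least $\log2$.

For a vector $v$, write $v(S)=\sum_{k\in S}v_k$. For powers $\mathbf P$, put

$$b(S)=\tfrac12\log\bigl(1+P(S)\bigr),\qquad w(S)=\tfrac12\log\Bigl(1+\sum_{k\in S}h_kP_k\Bigr),\qquad e(S)=w(\mathcal K)-w(S^c). \tag{2}$$

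These are $C^M_S$, $C^W_S$ and $\tilde C^W_S$ in [1]. All three are nondecreasing and vanish at $\emptyset$.

A set function $f$ is *submodular* if $f(S\cup S')+f(S\cap S')\le f(S)+f(S')$. By concavity of the logarithm, $b$ and $-e$ are submodular.

## III. Achievable Secrecy Rate Regions

### A. The General Gaussian Multiple Access Wire-Tap Channel

**Definition 2 (Superposition region).** $\mathcal G(\mathbf P)$ is the set of nonnegative $\mathbf R$ such that

$$R^s(S)+R^o(S\setminus T)\le b(S)-\min\{b(T),e(T)\}\qquad\text{for all }T\subseteq S\subseteq\mathcal K. \tag{3}$$

**Remark 1.** The choices $T=\emptyset$ and $T=S$ give

$$R^s(S)+R^o(S)\le b(S),\qquad R^s(S)\le[b(S)-e(S)]^+, \tag{4}$$

which is the superposition region printed in [1].¹ The remaining pairs are the correction. They cost no secret rate: when $R^o=0$, (4) implies (3), since $\min\{b,e\}$ is nondecreasing.

**Definition 3 (TDMA region).** For time shares $\alpha_k\ge0$ summing to one, $\mathcal T(\boldsymbol\alpha)$ is the set of nonnegative $\mathbf R$ such that, for every $k$,

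$$R_k^s+R_k^o\le\frac{\alpha_k}2\log\Bigl(1+\frac{\bar P_k}{\alpha_k}\Bigr),\qquad R_k^s\le\frac{\alpha_k}2\Bigl[\log\frac{\alpha_k+\bar P_k}{\alpha_k+h_k\bar P_k}\Bigr]^+. \tag{5}$$

Both bounds are read as $0$ when $\alpha_k=0$.

**Theorem 1.** *For the GGMAC-WT, every point of*

$$\text{the convex closure of }\ \bigcup_{0\le\mathbf P\le\bar{\mathbf P}}\mathcal G(\mathbf P)\ \cup\ \bigcup_{\boldsymbol\alpha}\mathcal T(\boldsymbol\alpha)$$

*is strongly achievable.*

In the first lemma, $\beta$ will be the receiver's spare rate, and $-\gamma$ the randomness still needed to confuse the eavesdropper.

**Lemma 1 (Greedy padding).** *Let $\beta,\gamma$ be submodular and zero at $\emptyset$, with $\beta(S)+\gamma(T)\ge0$ whenever $T\subseteq S$. Then some $x\ge0$ satisfies $-\gamma(S)\le x(S)\le\beta(S)$ for all $S$.*

*Proof.* Starting from $x=0$, raise $x_1,\dots,x_K$ in turn, each as far as the inequalities

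$$x(S\setminus T)\le\beta(S)+\gamma(T),\qquad T\subseteq S, \tag{6}$$

allow. Replace $\beta$ by $\beta-x$ and $\gamma$ by $\gamma+x$. The hypotheses still hold, and $T=\emptyset$ gives $\beta\ge0$. It suffices to show that $\beta(\mathcal K)=0$, for then $S=\mathcal K$ gives $\gamma\ge0$.

Call a pair $T\subseteq S$ *tight* if $\beta(S)+\gamma(T)=0$. Since $x_k$ could not be raised further, each $k$ lies in $S\setminus T$ for some tight pair. The componentwise union and intersection of two tight pairs are tight, because their values are nonnegative and, by submodularity, sum to at most zero. In particular, there is a largest set $U$ with $\beta(U)=0$.

Suppose $U\ne\mathcal K$. Then there are tight pairs with $S\not\subseteq U$. Choose one with $|T|$ least.

- If $T\subseteq U$, then $0\le\beta(S)=-\gamma(T)\le\beta(U)=0$. Hence $S\subseteq U$, a contradiction.
- Otherwise take $k\in T\setminus U$ and a tight pair $(S',T')$ with $k\in S'\setminus T'$. The tight pair $(S\cap S',T\cap T')$ has $k$ in its first set but not in its second. This contradicts the choice of $T$. ∎

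**Lemma 2 (Equivocation of a random code).** *Let user $k$ have $L_k$ codewords with independent $\mathcal N(0,P_k)$ entries, and send the one with a uniform index $J_k$. Let the indices and the codebooks $\mathcal C$ be independent, and let $\mathbf V=\sum_k\sqrt{g_k}\,\mathbf X_k+\mathbf N$. Put*

$$L_S=\prod_{k\in S}L_k,\qquad c(S)=\tfrac12\log\Bigl(1+\sum_{k\in S}g_kP_k\Bigr).$$

*If $\frac1n\log L_k\to r_k$ and $r(S)-c(S)$ has a unique maximizer $S_0\subseteq\mathcal K$, then*

$$H(J\mid\mathbf V,\mathcal C)\le\log L_{S_0}-n\,c(S_0)+o(1). \tag{7}$$

*Proof.* Let $\mathbf X$ be the tuple of codewords sent, and $\mathbf X(j)$ the tuple with index $j$. Let $p(\mathbf V|\mathbf X_{S^c})$ be the output density with the inputs in $S$ averaged over their Gaussian law.

Condition on $(J,\mathbf X,\mathbf V)$. The unsent codewords are still independent Gaussians. So if $j$ differs from $J$ exactly on $S$, then $p(\mathbf V|\mathbf X(j))$ has conditional mean $p(\mathbf V|\mathbf X_{S^c})$. There are at most $L_S$ such $j$. Bayes' rule and Jensen's inequality give

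$$H(J\mid\mathbf V,\mathcal C)=\mathbb E\log\frac{\sum_jp(\mathbf V|\mathbf X(j))}{p(\mathbf V|\mathbf X)}\le\mathbb E\log\sum_{S\subseteq\mathcal K}\exp\xi_S,\qquad \xi_S=\log\frac{L_S\,p(\mathbf V|\mathbf X_{S^c})}{p(\mathbf V|\mathbf X)}. \tag{8}$$

Note that $\mathbb E\xi_S=\log L_S-n\,c(S)$.

For $0<\lambda\le1$ and $u_i\ge0$, we have $(1+\sum u_i)^\lambda\le1+\sum u_i^\lambda\le\exp\sum u_i^\lambda$. Factoring out the term $S_0$ therefore bounds (8) by

$$\mathbb E\xi_{S_0}+\frac1\lambda\sum_{S\ne S_0}\mathbb E\exp\bigl(\lambda(\xi_S-\xi_{S_0})\bigr).$$

Now $\xi_S-\xi_{S_0}$ is $\log(L_S/L_{S_0})$ plus a sum of $n$ independent copies of a quadratic polynomial in Gaussian variables. Such a polynomial has a finite moment generating function near $0$. Each expectation in the sum is thus $\exp\{n(-\lambda\delta_S+O(\lambda^2)+o(1))\}$, where $\delta_S>0$ is the gap between the values of $r-c$ at $S_0$ and at $S$. For a small fixed $\lambda$, all of them tend to zero. ∎

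*Proof of Theorem 1.* Fix $\mathbf R\in\mathcal G(\mathbf P)$. A user with $P_k=0$ has zero rates and stays silent, so assume that all $P_k>0$.

**1) Removing the minimum.** Let $A$ be an inclusion-maximal set with $b(A)\le e(A)$, possibly empty. By (3) with $S=T=A$, its users have zero secret rate, and we give them no secret message. Their signals are then independent of $W^s$ and of the other terms of $\mathbf Z$. Deleting these signals from $\mathbf Z$ can only increase the leakage, so we may set $h_k=0$ on $A$.

This changes $e$ into $e'(T)=e(T\cup A)-e(A)$. We claim that

$$R^s(S)+R^o(S\setminus T)\le b(S)-e'(T),\qquad T\subseteq S, \tag{9}$$

with a positive right side whenever $S\ne\emptyset$.

The quantity $\min\{b(T\cup A),e(T\cup A)\}$ equals $b(A)$ if $T\subseteq A$, and equals $e(T\cup A)$ otherwise. In both cases it is at least $b(A)+e'(T)$. Adding (3) for the pairs $(S\cup A,T\cup A)$ and $(S\cap A,\emptyset)$ gives

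$$R^s(S)+R^o(S\setminus T)\le b(S\cup A)+b(S\cap A)-b(A)-e'(T),$$

and submodularity of $b$ gives (9). Since $e'(T)\le e'(S)$, submodularity also gives

$$b(S)-e'(T)\ge b(S\cap A)+\bigl[b(S\cup A)-e(S\cup A)\bigr]+\bigl[e(A)-b(A)\bigr].$$

If $\emptyset\ne S\subseteq A$, the brackets cancel and $b(S)>0$ remains. If $S\not\subseteq A$, the first bracket is positive and the other two terms are nonnegative. This proves the claim. From now on, $\mathbf Z$, $w$ and $e$ refer to the new gains.

**2) Choosing the dummy rates.** Multiply $\mathbf R$ by any $\theta\in(0,1)$, which makes (9) strict for $S\ne\emptyset$. It stays strict when the powers are lowered slightly, so we may assume $P_k<\bar P_k$. For small $\eta>0$, Lemma 1 then applies to

$$\beta(S)=b(S)-R^s(S)-R^o(S)-\eta|S|,\qquad\gamma(T)=R^o(T)-e(T)-\eta|T|.$$

It yields dummy rates $R^x\ge0$ such that

$$(R^s+R^o+R^x)(S)<b(S),\qquad (R^o+R^x)(S)>e(S),\qquad S\ne\emptyset. \tag{10}$$

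**3) Encoding scheme.** User $k$ draws a uniform dummy message $W_k^x$. Each of its three messages takes $\lceil\exp(nR)\rceil$ values, where $R$ is the corresponding rate. Put $D_k=(W_k^o,W_k^x)$ and $J_k=(W_k^s,D_k)$. The user sends codeword $J_k$ of a Gaussian codebook as in Lemma 2.

Apply Lemma 2 to the receiver, with $c=b$. By the first part of (10), the unique maximizer is $\emptyset$. Hence $H(J\mid\mathbf Y,\mathcal C)\to0$.

Apply it next to the eavesdropper, with $c=w$. Given $W^s$, the codewords that can be sent form a random code indexed by $D$, with rates $r=R^o+R^x$. For $S\ne\mathcal K$, the second part of (10) gives

$$[r(\mathcal K)-w(\mathcal K)]-[r(S)-w(S)]=r(S^c)-e(S^c)>0.$$

The unique maximizer is therefore $\mathcal K$, and $H(D\mid\mathbf Z,W^s,\mathcal C)\le H(D)-n\,w(\mathcal K)+o(1)$. Also $I(J;\mathbf Z\mid\mathcal C)\le I(\mathbf X;\mathbf Z)=n\,w(\mathcal K)$. By the chain rule,

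$$I(W^s;\mathbf Z\mid\mathcal C)=I(J;\mathbf Z\mid\mathcal C)-H(D)+H(D\mid\mathbf Z,W^s,\mathcal C)\le o(1). \tag{11}$$

**4) Fixing a code.** Replace each codeword that violates its power constraint by zero. The outputs change only on an event of probability $q$, which is exponentially small in $n$ because $P_k<\bar P_k$. Conditioning on the indicator of this event shows that $H(J\mid\mathbf Y,\mathcal C)$ and $H(W^s\mid\mathbf Z,\mathcal C)$ change by at most $H_2(q)+qH(J)$, where $H_2$ is the binary entropy. This tends to zero.

Hence some deterministic codebooks meet the power constraints and have $H(J\mid\mathbf Y)+I(W^s;\mathbf Z)\to0$. Since $1-u\le-\log u$, maximum a posteriori decoding errs with probability at most $\mathbb E[1-p(J|\mathbf Y)]\le H(J\mid\mathbf Y)$. Letting $\theta\to1$ shows that all of $\mathcal G(\mathbf P)$ is strongly achievable.

**5) Time sharing.** When codes with independent messages are concatenated, their energies and leakages add, and the error probability is at most the sum of theirs. The strongly achievable set is therefore convex, and it is closed by definition. Finally, (5) results from running the case $K=1$ for user $k$, at power $\bar P_k/\alpha_k$, in a fraction $\alpha_k$ of the block. ∎

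**Remark 2.** The right side of (3) is at least $[b(S)-e(T)]^+$, which is the bound in [4]. As in Step 1, we may also set $h_k=0$ in (3) for any chosen users without secret messages. This covers the enlarged region of [6], [7] evaluated with Gaussian inputs.

### B. The Gaussian Two-Way Wire-Tap Channel

**Definition 4 (Two-way region).** Put $b(S)=\sum_{k\in S}\frac12\log(1+P_k)$, with $e$ as in (2). Following [1, Remark 2], $\mathcal G^{TW}(\mathbf P)$ is the set of nonnegative $\mathbf R$ such that

$$R_k^s+R_k^o\le b(\{k\})\quad(k=1,2),\qquad R^s(T)\le[b(T)-e(T)]^+\quad(T\subseteq\mathcal K). \tag{12}$$

**Theorem 2.** *For the GTW-WT, every point of the convex closure of $\bigcup_{0\le\mathbf P\le\bar{\mathbf P}}\mathcal G^{TW}(\mathbf P)$ is strongly achievable.*

*Proof.* Since $b$ is now additive, the right side of (3) is $b(S\setminus T)+[b(T)-e(T)]^+$. Thus (3) is a sum of inequalities from (12). Steps 1 and 2 use only that $b$ is submodular, zero at $\emptyset$, positive on nonempty sets and continuous in $\mathbf P$. In Step 3, apply Lemma 2 with $K=1$ to each legitimate receiver. The rest of the proof is unchanged. ∎

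## IV. Necessity of the Correction

This section is not used in the proofs above. It shows that the inequalities (3) with $S=\mathcal K$ bind every code on a degraded channel, even under the weaker secrecy requirement.

**Theorem 3.** *For the GGMAC-WT with $h_1=\dots=h_K=h\le1$, evaluate (2) at $\bar{\mathbf P}$. Every achievable $\mathbf R$ satisfies*

$$R^s(\mathcal K)+R^o(T^c)\le b(\mathcal K)-e(T)\qquad\text{for all }T\subseteq\mathcal K. \tag{13}$$

*Proof.* Only the marginal channels matter, so we may take $\mathbf Z=\sqrt h\,\mathbf Y+\mathbf N'$, with independent Gaussian noise of variance $1-h$. Let $F=(W^s,W^o_{T^c})$ and $G=W^s_T$. For a code as in Definition 1 with $\epsilon<1/2$, Fano's inequality and secrecy give

$$(1-2\epsilon)H(F)-H_2(\epsilon)\le I(F;\mathbf Y)-I(G;\mathbf Z).$$

The encoders are independent and $\mathbf Z$ is degraded, so

$$I(F;\mathbf Y)\le I(G,\mathbf X_{T^c};\mathbf Y)=I(\mathbf X;\mathbf Y)-I(\mathbf X_T;\mathbf Y\mid G,\mathbf X_{T^c}),$$

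$$I(G;\mathbf Z)=I(\mathbf X_T;\mathbf Z)-I(\mathbf X_T;\mathbf Z\mid G)\ge I(\mathbf X_T;\mathbf Z)-I(\mathbf X_T;\mathbf Y\mid G,\mathbf X_{T^c}).$$

Subtracting,

$$I(F;\mathbf Y)-I(G;\mathbf Z)\le\bigl[I(\mathbf X;\mathbf Y)-I(\mathbf X;\mathbf Z)\bigr]+I(\mathbf X_{T^c};\mathbf Z\mid\mathbf X_T).$$

Variances of independent inputs add, and Gaussians maximize entropy at a given variance. So the last term is at most $n\,w(T^c)$, and $I(\mathbf X;\mathbf Y)=\frac n2\log(1+\rho)$ for some $0\le\rho\le\bar P(\mathcal K)$.

We now argue as in [3]. The entropy power of an $n$-vector with differential entropy $d$ is $\exp(2d/n-1)/2\pi$, and it is superadditive over independent summands [18]. The entropy power of $\mathbf Y$ is $1+\rho$, so that of $\mathbf Z$ is at least $h(1+\rho)+1-h=1+h\rho$. The bracket is therefore at most

$$\frac n2\log\frac{1+\rho}{1+h\rho}\le n\,[b(\mathcal K)-w(\mathcal K)].$$

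Divide by $n$ and let $\epsilon\to0$. ∎

**Counterexample.** Take $K=2$, $\bar P_1=\bar P_2=1$, $h_1=h_2=\frac12$, and

$$R_1^s=R_2^o=0,\qquad R_1^o=\tfrac12\log2,\qquad R_2^s=\tfrac12\log\tfrac32.$$

Here

$$b(\{k\})=\tfrac12\log2,\qquad b(\mathcal K)=\tfrac12\log3,\qquad e(\{k\})=\tfrac12\log\tfrac43,\qquad e(\mathcal K)=\tfrac12\log2.$$

All inequalities in (4) hold, so [1, Theorem 1] asserts that this point is achievable. However, (13) with $T=\{2\}$ requires $R_1^o+R_2^s\le\frac12\log\frac94$, whereas $R_1^o+R_2^s=\frac12\log3$.

**Remark 3.** For $K=2$ and $h_1=h_2\le1$, every inequality that (3) adds to (4) is an instance of (13). At full power, Theorem 1 then proves exactly the true part of the printed claim: a point satisfying (4) is achievable if and only if it satisfies (3).

## V. Conclusions and Future Work

We have proved the corrected GGMAC-WT theorem and the GTW-WT theorem of [1] under strong secrecy. Greedy padding fills the receiver's sum capacity, and the corrected inequalities then become the conditions for confusing the eavesdropper. One equivocation bound completes the proof. We have also shown that the uncorrected region is not achievable. The secrecy capacity regions themselves are not determined here.

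---

¹ "Printed" refers to the arXiv text of [1]. Its authors later published a correction (*IEEE Trans. Inf. Theory*, vol. 56, no. 9, 2010), which we have not consulted.
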